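# Ballistic Growth of Bipartite Fluctuations in One-Dimensional Interacting Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle number in a subsystem is a standard probe of hydrodynamics in isolated quantum systems. For noninteracting fermions released from the alternating state, its variance is known exactly and grows as $2t/\pi$. For finite interactions, the long-time growth has been accessible only through simulations and hydrodynamic hypotheses. In this Letter, we prove that the variance grows at least linearly in time at the nearest-neighbor interaction $U=\pm1$, which corresponds to the XXZ chain with $|\Delta|=1/2$. We extend the lattice supercharges of this chain to a continuous family of conserved fermionic modes and show that the alternating state is an exact paired state of these modes. The pairing converts a covariance in the nonstationary state into the mean of a local current, which we bound from below at all times. The proof assumes neither relaxation nor local equilibrium.

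*Introduction.—* Hydrodynamics describes how conserved quantities and their fluctuations spread through a many-body system. Quantum gas microscopes can now test this description by counting the particles in a subsystem. Wienand *et al.* did so for hard-core bosons prepared with every second site occupied [1].

Fujimoto and Sasamoto solved the corresponding problem for noninteracting fermions, finding that the variance grows as $2t/\pi$ [2]. Gamayun extended the solution to the full counting statistics [3]. Reference [2] also simulated the interactions $U=-1,-2,-3$ and concluded that interactions break the linear law. Other simulations are compatible with ballistic growth at $|U|=1$ [4]. Space-time duality and hydrodynamic arguments predict such growth [5,6], but a proof of these predictions remains open [7].

The difficulty is that the alternating state is far from stationary. Exact current fluctuations of interacting particles have been obtained at infinite coupling [8,9]. At finite coupling, ballistic transport has been proved by Mazur bounds [10,11], and the XXZ transport exponents have recently been established at infinite temperature [12]. These proofs use stationarity to keep the overlap between the current and a conserved charge constant. After a quench, that overlap evolves.

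In this Letter, we control the evolving overlap and prove ballistic growth for $U=\pm1$. To our knowledge, this is the first such proof for this quench at a finite nonzero interaction. We first construct conserved fermionic modes. We then derive a covariance identity from their pairing in the initial state. Finally, we combine the identity with a positivity estimate for a local current.

Several ingredients come from earlier work. At zero rapidity, our modes are the length-changing supercharges of Yang and Fendley [13], studied further in Refs. [14,15]. Their rapidity dependence is taken from the complex-spin Lax operator behind Prosen's quasilocal charges [11,16]. We also use the fact that the Néel state is an integrable boundary state [17]. The new steps are the pairing relation and its use out of equilibrium.

*Setup.—* We consider spinless fermions on $\mathbb Z$ with

$$H=-\sum_j\big(f^\dagger_{j+1}f_j+f^\dagger_jf_{j+1}\big)+U\sum_j n_jn_{j+1},\qquad n_j=f_j^\dagger f_j. \tag{1}$$

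Initially, the odd sites are occupied and the even sites are empty. Let $\sigma_M(t)^2$ be the variance of the particle number on $M$ consecutive sites, and let $\sigma(t)^2=\lim_{M\to\infty}\sigma_M(t)^2$.

**Theorem.** *For $U=\pm1$, there are positive constants $\kappa,t_0,C_0$ such that*

$$\sigma_M(t)^2\ge\kappa t\qquad\text{for all } t\ge t_0 \text{ and } M\ge C_0t. \tag{2}$$

*In particular, $\liminf_{t\to\infty}\sigma(t)^2/t>0$.*

The map $f_j\to(-1)^jf_j$ followed by complex conjugation shows that the variance is even in $U$, so we take $U=1$. Write $\uparrow$ for an occupied site. Up to a chemical potential and a constant, the Jordan–Wigner transformation gives $H=\sum_jh_j$ with

$$h_j=-\tfrac12(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+\tfrac14\sigma^z_j\sigma^z_{j+1}+\tfrac34 . \tag{3}$$

Let $\tau^2$ be the variance of the charge transferred across one bond up to time $t$. It is the same for all bonds, because a translation combined with a spin flip is a symmetry. The Lieb–Robinson bound [18] gives $\sigma_M(t)^2=2\tau^2+o(1)$ for $M\ge C_0t$, with $C_0$ large.

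We can therefore work on an open chain of $2\ell$ sites, with $\ell=\lceil C_1t\rceil$ and $C_1$ large. The initial state is $\Omega_0=(\uparrow\downarrow)^{\otimes\ell}$. Set $N_n=\sum_{j\le n}S^z_j$ and $F(t)=e^{iHt}Fe^{-iHt}$. Then $N_n(t)$ has variance $\tau^2+o(1)$ for $\ell\le n\le\ell+t$.

Operator estimates refer to the operator norm. We will use a rapidity $u\in[u_0,2u_0]$, where $u_0$ is small and independent of $t$. The constants in $O(u^k)$ and $O(u^k\ell)$ do not depend on $u_0$, while other constants may. All errors are uniform on this interval.

*Conserved fermionic modes.—* With $\gamma=\pi/3$ and $\xi=i\sqrt3\,u/2$, define

$$a(u)=\frac{\sin(\gamma+\xi)}{\sin(\gamma-\xi)},\quad b(u)=-\frac{\sin\xi}{\sin(\gamma-\xi)},\quad c(u)=\frac{\sin\gamma}{\sin(\gamma-\xi)}. \tag{4}$$

The six-vertex matrix $\check R(u)$ multiplies $\uparrow\uparrow$ and $\downarrow\downarrow$ by $a$. It sends $\uparrow\downarrow$ to $c\uparrow\downarrow+\,b\downarrow\uparrow$, and $\downarrow\uparrow$ to $c\downarrow\uparrow+\,b\uparrow\downarrow$. It is unitary, obeys the Yang–Baxter equation, and satisfies $\check R(-u)=\check R(u)^\dagger$ and $\check R(u)=1+iuh+O(u^2)$.

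A *word* is a sequence of rapidities $(u_1,u_2,\dots)$, each letter carrying a spin $1/2$. Letters with rapidity zero are the physical sites. The other letters are *probes*, of which we use only a bounded number.

The unitary $\check R_j(u_j-u_{j+1})$ exchanges letters $j$ and $j+1$. By the Yang–Baxter equation and $\check R(0)=1$, these exchanges consistently identify the spaces of all orderings of a word. We call an ordering a *frame*. In a *standard frame*, all probes are at the right end.

Define $q\downarrow=\uparrow\uparrow$ and $q\uparrow=0$. Let $q_j$ apply $q$ to letter $j$, replacing it by the two letters $(u_j,u)$. We set

$$Q(u)=\sum_j(-1)^j\,c(u-u_j)\,q_j , \tag{5}$$

where the sum includes any probes. We write $Q=Q(u)$, and $P$ for the spin-flipped version of $Q(-u)$. Thus $Q$ adds a probe $u$ and magnetization $3/2$, while $P$ adds a probe $-u$ and magnetization $-3/2$.

These operators have three properties, derived in Secs. I–III of the Supplemental Material (SM). First, they are independent of the frame and obey

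$$\{Q,Q^\dagger\}=X_Q,\qquad \{P,P^\dagger\}=X_P,\qquad \{Q,P\}=\chi_R-\chi_L . \tag{6}$$

The first two relations hold on words containing the probe to be removed. The operators $X_Q$ and $X_P$ are sums of bounded two-letter terms, so $Q$ and $P$ are $O(\sqrt\ell)$. The maps $\chi_{L,R}$ insert a fixed two-probe vector at the left or right end.

Second, $H$ extends to words with probes, and

$$Q(t)-Q=W^Q_R(t)-W^Q_L(t), \tag{7}$$

and likewise for $P$. Each $W$ is localized in the light cone of one end of the chain.

Third, the alternating state is paired. Let $\Omega_1$ be $\Omega_0$ followed by the probes $(u,-u)$ in the state $K=(\uparrow\downarrow-\,b\downarrow\uparrow)/\sqrt{1+|b|^2}$, where $b=b(u)$. Then

$$Q^\dagger\Omega_1=v\,P\Omega_0,\qquad P^\dagger\Omega_1=-v\,Q\Omega_0,\qquad v=\frac{-b}{\sqrt{1+|b|^2}}=iu+O(u^2). \tag{8}$$

This is an interacting counterpart of the pairing between momenta $k$ and $k+\pi$ at $U=0$.

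*Covariance identity and linear growth.—* Let $\mathbb E$ denote the uniform average over $\ell\le n<\ell+R$ and $t\le s\le t+T$, with $R=\lceil t^{3/4}\rceil$ and $T=t^{1/4}$. Define

$$\mathcal N=\mathbb E\big[N_n(s)-\langle\Omega_0|N_n(s)|\Omega_0\rangle\big],\qquad \eta=\|\mathcal N\Omega_0\|\le\tau+O(t^{1/4}). \tag{9}$$

The inequality holds because the bond current is bounded. On a word with probes, $N_n$ is defined in any frame that begins with $n$ sites. We introduce

$$\begin{aligned}\mu_Q&=\langle\Omega_1|\{Q^\dagger,[\mathcal N,Q]\}|\Omega_1\rangle, &\mu_P&=\langle\Omega_1|\{P^\dagger,[\mathcal N,P]\}|\Omega_1\rangle,\\ \nu&=\langle\Omega_1|\{Q,[\mathcal N,P]\}|\Omega_0\rangle, &\Phi&=\langle\Omega_0|Q^\dagger Q\,\mathcal N|\Omega_0\rangle .\end{aligned} \tag{10}$$

The quantity $\Phi$ is the covariance of a mode occupation with the transferred charge. With $w=|v|^2$, Eqs. (6) and (8) imply (SM, Sec. IV)

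$$\mathrm{Re}\Big[\mu_Q+\mu_P-\frac{1-w}{v^*}\,\nu\Big]=-\frac{(1+w)^2}{w}\,\mathrm{Re}\,\Phi+O\big((\eta+1)\sqrt\ell\big). \tag{11}$$

The left-hand side can be evaluated without knowing any long-range correlation. If $\tau\le\sqrt t$, then (SM, Sec. V)

$$\begin{aligned}\mu_Q+\mu_P&=3u\int_0^t\big(\langle J\rangle_s+\tfrac32\big)ds+O(u^2\ell)+o(\ell),\\ \nu&=O(u^3\ell)+o(\ell).\end{aligned} \tag{12}$$

Here $\langle\cdot\rangle_s$ is the expectation at time $s$ in the infinite chain. The local operator $J$ is the current that transports the conserved energy current. Two conservation laws give (SM, Sec. VI)

$$\langle J\rangle_s+\tfrac32=\tfrac{13}{8}+\tfrac38\langle\sigma^z_j\sigma^z_{j+1}\rangle_s-\tfrac14\langle\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}\rangle_s\ \ge\ 1 \tag{13}$$

at every time. The inequality uses only $\sigma^z_j\sigma^z_{j+1}\ge-1$ and $\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}\le1$.

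Finally, fix a smooth function $g\ge0$ of unit integral with compact support in $(u_0,2u_0)$. Averaging over the rapidity gives (SM, Sec. VII)

$$\Big|\int g(u)\,\Phi\,du\Big|=O(\eta\sqrt\ell). \tag{14}$$

We now prove the theorem. Fix a large $t$. If $\tau>\sqrt t$, there is nothing to show.

Otherwise, Eqs. (12) and (13) bound the left-hand side of Eq. (11) from below by $3ut-O(u^2\ell)-o(\ell)$. Since $\ell/t$ is bounded, this exceeds $ut$ once $u_0$ is small and $t$ is large. Multiply Eq. (11) by $g\,w/(1+w)^2$, integrate over $u$, and use Eq. (14). The result is $t\le C(\eta+1)\sqrt t$ for a constant $C$.

Hence $\eta$ is at least a positive constant times $\sqrt t$. By Eq. (9), so is $\tau$. This proves Eq. (2). ∎

*Future prospects.—* The theorem shows that at $U=-1$, one of the couplings simulated in Ref. [2], the interaction does not lower the growth exponent. It also shows that a subsystem of size $M$ acquires a variance at least of order $M$ in a time of order $M$.

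The result has limits. We have not proved a matching upper bound or determined the slope, and we have treated only the complete alternating state at $U=\pm1$. The two-dimensional probe space is special to $\gamma=\pi/3$. Other roots of unity call for larger probes and for a replacement of Eq. (13). Extending the argument to those couplings, and to the incomplete alternating state of the experiment, remains open.

---

# Supplemental Material

Sections I–III establish the properties of the modes, and Secs. IV–VII derive Eqs. (11)–(14). The symbol $\approx$ denotes equality up to errors decaying faster than any power of $t$.

We repeatedly use the following observation. If $B$ is supported on sites $\le j$, then $\check R_j(u)B\check R_j(-u)=B+B'$ with $\|B'\|\le C|u|\|B\|$. The next gate $\check R_{j+1}$ commutes with $B$ and acts only on $B'$. Conjugation by the staircase $\cdots\check R_{j+1}\check R_j$ therefore gives a sum whose term extending $r$ further sites is $O((C|u|)^r)$. The sum is analytic for small $u$. We call such operators *quasilocal*.

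## I. Derivation of Eq. (6)

Write $a_x=a(x)$, and similarly for $b$ and $c$. Complex conjugation reverses the argument, and

$$a+b=1,\qquad c=ac^*,\qquad |c|^2=a+a^*-1 .$$

These and the scalar identities below follow from the product-to-sum formulas and $3\gamma=\pi$, after clearing denominators.

**Frame independence.** Exchanging two adjacent letters affects only their two terms in Eq. (5). With $x=u-u_1$, $y=u-u_2$, and $z=y-x$, we need

$$\check R_1(z)\big[c_yq_2-c_x\check R_2(y)q_1\big]=\big[c_xq_2-c_y\check R_2(x)q_1\big]\check R(z).$$

Both sides annihilate $\uparrow\uparrow$. The nontrivial components are the identities

$$\begin{aligned}c_xb_yc_z&=c_y(b_z+a_zb_x), & c_yc_z&=c_x(a_z+b_yb_z),\\ a_xc_yc_z&=c_x(a_ya_z+b_z), & c_xc_z&=c_y(a_z+a_xb_z).\end{aligned}$$

**The first two anticommutators.** On the one-letter word $(u)$, we have $\{Q,Q^\dagger\}=|{\downarrow}\rangle\langle{\downarrow}|$. Now add a letter $u'$ to a word $(\omega,u)$. Put $c=c(u-u')$ and $\epsilon=(-1)^{|\omega|}$. Let $Q'$ and $Q''$ be the operators (5) for $(\omega,u)$ and $\omega$, and let $q_{u'}$ and $q_u$ denote emission from the indicated letters.

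In the frame $(\omega,u,u')$, we have $Q=Q'+\epsilon cq_{u'}$ and $Q'=Q''-\epsilon q_u$. In the frame $(\omega,u')$, we have $Q=Q''-\epsilon cq_{u'}$. Adding the letter thus changes the anticommutator by

$$|c|^2\{q_{u'},q_{u'}^\dagger\}+\big[\epsilon c\,(Q'^\dagger q_{u'}-q_{u'}Q''^\dagger)+\text{h.c.}\big].$$

The maps $Q''^\dagger$ and $q_{u'}$ act on different letters and commute. On the pair $(u,u')$, we have $q_u^\dagger q_{u'}=q_1^\dagger\check R_2^\dagger q_2=a^*|{\downarrow\uparrow}\rangle\langle{\uparrow\downarrow}|$. The increment is therefore

$$\rho(u-u')=|c|^2\big(|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|+1\otimes|{\downarrow}\rangle\langle{\downarrow}|\big)-c^*|{\downarrow\uparrow}\rangle\langle{\uparrow\downarrow}|-c\,|{\uparrow\downarrow}\rangle\langle{\downarrow\uparrow}|.$$

By induction,

$$X_Q=|{\downarrow}\rangle\langle{\downarrow}|+\sum_j\rho(u-u_j). \tag{S1}$$

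The first term acts on the probe placed at the left end. The $j$th term acts with the probe immediately before letter $j$. A spin flip and $u\to-u$ give $X_P$.

**The third anticommutator.** Emissions from different letters anticommute because of the signs $(-1)^j$. Hence $\{Q,P\}=\sum_jC_j$, where $C_j$ is the anticommutator on the single letter $u_j$.

Put $x=u-u_j$, $y=-u-u_j$, and $z=x-y=2u$. In the frame $(u_j,u,-u)$,

$$\begin{aligned}C_j\uparrow&=c_xc_y\uparrow\uparrow\downarrow-\,c_yc_z^*\downarrow\uparrow\uparrow,\\ C_j\downarrow&=c_xc_y(c_z^*\downarrow\downarrow\uparrow+\,b_z^*\downarrow\uparrow\downarrow)-c_xc_z^*\uparrow\downarrow\downarrow .\end{aligned}$$

Let $\chi=c_z(\uparrow\downarrow+\,c_z^*\downarrow\uparrow)$, which does not depend on $u_j$. For either spin $\alpha$,

$$C_j\alpha=\alpha\otimes\chi-\check R_1(x)\check R_2(y)\,\chi\otimes\alpha .$$

In components, this follows from $|c_z|^2=a_z-b_z^*$ and

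$$\begin{aligned}1-a_xb_y&=c_xc_y/c_z, & c_yb_x+c_z^*a_yc_x&=c_yc_z^*/c_z,\\ 1-a_yb_x&=c_xc_y/c_z^*, & a_yc_x+c_z^*c_yb_x&=c_xc_z^*/c_z .\end{aligned}$$

Thus $C_j$ inserts $\chi$ to the right of letter $j$ and subtracts its insertion to the left. The sum telescopes to $\chi_R-\chi_L$.

## II. Derivation of Eq. (7) and its local form

**Dynamics with probes.** Mark one site and give it rapidity $\delta$. Let $V(\delta)$ be the product of exchanges carrying it from the first position to the last. Define $H=-iV^\dagger\partial_\delta V|_{\delta=0}$. Without probes, this is $\sum_jh_j$.

Exchanging equal letters does nothing. In any frame, $H$ is therefore a sum of bounded finite-range terms, equal to $h_j$ away from the probes. The Lieb–Robinson bound holds in every frame. It also applies to a local map that adds or removes a letter, if we treat the letters involved as one site of variable dimension.

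Distant pieces of $Q$, $P$, and their adjoints anticommute. To see this, use a frame in which each probe sits where it is created or removed.

For a frame-independent operator $F$, let $\partial_LF$ and $\partial_RF$ be its $\delta$-derivatives at zero, taken in frames with the marked letter first and last, respectively. Both obey the Leibniz rule. Differentiating $FV=VF$ gives

$$i[H,F]=\partial_RF-\partial_LF . \tag{S2}$$

In these frames, only one term of Eq. (5) depends on $\delta$. Hence $\partial_LQ$ and $\partial_RQ$ are bounded local maps at the two ends. Equation (7) follows with $W^F_{L,R}(t)=\int_0^t(\partial_{L,R}F)(s)\,ds$.

For $F=Q$ or $P$, locality gives $\{W_L,W_R^\dagger\}\approx0$. Therefore

$$W_LW_L^\dagger\le\{W_R-W_L,(W_R-W_L)^\dagger\}+o(1).$$

Equation (7) then implies $W_L=O(\sqrt\ell)$, and the same argument applies to $W_R$.

**Operators at a cut.** Let $G=Q$ or $P$, and cut the chain after $n$ sites. Let $G_-$ be the sum over these sites, in a frame beginning with $n$ sites, and put $G_+=G-G_-$. We use two facts:

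- The sum over $r$ consecutive letters is the operator (5) on a shorter word, so it is $O(\sqrt r)$.
- Keeping a probe on the left of the cut changes $G_\pm$ only by that probe's own term, which is $O(1)$.

Define

$$G^\flat_n(s)=G_-(s)+W^G_L(s)=O(\sqrt\ell).$$

Its time derivative is $O(1)$. Indeed, Eq. (S2) for the left word leaves only a derivative at the cut, and the terms of $H$ crossing the cut fail to commute with only $O(1)$ terms of $G_-$. Throughout the averaging window, we thus have

$$G^\flat_n(s)=G^\flat+O(\sqrt R+T)=G^\flat+o(\sqrt\ell),\qquad G^\flat:=G^\flat_\ell(t). \tag{S3}$$

Let $(F,G)$ be $(Q^\dagger,Q)$, $(P^\dagger,P)$, or $(Q,P)$. Put $Z=\{F,G\}$, and let $Z_-$ be the same anticommutator for the left word. We claim that

$$\{F,G^\flat\}=Z_-(t)+\int_0^t(\partial_LZ)(s)\,ds+O(\sqrt\ell). \tag{S4}$$

To prove this, substitute $F=F(t)+W^F_L-W^F_R$. Locality gives $\{W^F_R,G^\flat\}\approx0$. The relations $\{F(t),G_-(t)\}=Z_-(t)$ and $\{W^F_L,G_+(t)\}\approx0$ hold when each probe is kept on the side where it is created or removed. By the second fact above, changing sides produces errors $O(\sqrt\ell)$.

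The remaining terms are

$$E(t)=\{F(t),W^G_L\}+\{W^F_L,G(t)\}+\{W^F_L,W^G_L\}.$$

Using Eq. (S2) and the Leibniz rule,

$$\dot E=(\partial_LZ)(t)+\{(\partial_RF)(t),W^G_L\}+\{W^F_L,(\partial_RG)(t)\}\approx(\partial_LZ)(t).$$

Since $E(0)=0$, Eq. (S4) follows.

For $Z=\chi_R-\chi_L$, we have $Z_-=O(1)$. Also $\partial_L\chi_R=\partial_R\chi_L=0$, so the integral equals $\chi_L(t)-\chi_L$. We obtain

$$\{Q,P^\flat\}=O(\sqrt\ell),\qquad \{G^\dagger,G^\flat\}=\mathcal K_G+O(\sqrt\ell), \tag{S5}$$

where $\mathcal K_G=X_{G,-}(t)+\int_0^t(\partial_LX_G)(s)\,ds=O(\ell)$.

## III. Derivation of Eq. (8)

In this section, $a,b,c,\check R$ are evaluated at $-u$. Write $K=K_1\uparrow\downarrow+\,K_2\downarrow\uparrow$. Then $K_2=v$ and $aK_2=bK_1$. Direct multiplication gives

$$\begin{aligned}\check R_3\check R_2(K\otimes\uparrow\downarrow)&=\check R_1\check R_2(\uparrow\downarrow\otimes K)\\&=K_1\big(c^2\uparrow\downarrow\uparrow\downarrow+\,ab\uparrow\uparrow\downarrow\downarrow+\,bc\uparrow\downarrow\downarrow\uparrow+\,bc\downarrow\uparrow\uparrow\downarrow\big)+abK_2\downarrow\uparrow\downarrow\uparrow .\end{aligned}$$

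Both sides are in the frame $(u,0,0,-u)$. Thus the pair $K$ can be placed between any two unit cells without changing the vector $\Omega_1$.

Move the probe that is not being removed through the chain, one cell at a time. Frame independence expresses $Q$ as a sum of the operators (5) on the three-letter words consisting of one cell and this probe. The only other terms are emissions from the probe placed between cells. Their adjoints annihilate $\Omega_1$, because the adjacent pair has zero magnetization. The same argument applies to $P$.

It remains to compare the contributions of one cell:

| Frame | Acting on $\Omega_1$ | Acting on $\Omega_0$ |
|---|---|---|
| $(0,0,-u)$ | $Q^\dagger$ gives $-cbK_1\downarrow\downarrow\downarrow$ | $P$ gives $-ca\downarrow\downarrow\downarrow$ |
| $(u,0,0)$ | $P^\dagger$ gives $-c^*abK_1\uparrow\uparrow\uparrow$ | $Q$ gives $c^*a^2\uparrow\uparrow\uparrow$ |

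The two ratios are $v$ and $-v$, which proves Eq. (8).

## IV. Derivation of Eq. (11)

Here $\simeq$ denotes equality up to $O((\eta+1)\sqrt\ell)$. Define

$$p_G=\langle\Omega_0|G^\dagger\mathcal NG|\Omega_0\rangle,\qquad \Phi_G=\langle\Omega_0|G^\dagger G\mathcal N|\Omega_0\rangle ,$$

so that $\Phi_Q=\Phi$. We make three observations.

(i) By locality, $\mathcal N$ acts trivially on probes at the right end, up to errors of the type $\approx$. For a vector $\psi$ on the sites,

$$G(\psi\otimes K)=(G\psi)\otimes K+\psi\otimes r,$$

where $r=O(1)$ comes from emission from the two probes. Replacing $\Omega_0$ by $\Omega_1$ in $p_G$ or $\Phi_G$ is therefore allowed under $\simeq$.

(ii) In a standard frame, $X_G$ is a sum of $O(\ell)$ quasilocal terms. Its variance in the product state $\Omega_1$ is $O(\ell)$. Since $\mathcal N$ is centered, $\langle\Omega_1|\mathcal NX_G|\Omega_1\rangle\simeq0$. Equation (6) then gives $\langle\Omega_1|\mathcal NGG^\dagger|\Omega_1\rangle\simeq-\Phi_G^*$.

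(iii) By Eq. (8), $v^*(\Phi_P-\Phi_Q)=\langle\Omega_1|\{Q,P\}\mathcal N|\Omega_0\rangle=O(\eta)$. Hence $\Phi_P\simeq\Phi$.

Expand the double commutators in Eq. (10) and apply Eq. (8). This yields

$$\mu_Q\simeq p_Q-wp_P-2\,\mathrm{Re}\,\Phi,\qquad \mu_P\simeq p_P-wp_Q-2\,\mathrm{Re}\,\Phi .$$

The four terms of $\nu$ are $Q\mathcal NP-QP\mathcal N+\mathcal NPQ-P\mathcal NQ$. In the third, we use $PQ\Omega_0=-v^{-1}PP^\dagger\Omega_1$ and observation (ii). The result is

$$\nu/v^*\simeq p_P+p_Q-\Phi+\Phi^*/w .$$

Eliminating $p_P+p_Q$ and using $4+(1-w)^2/w=(1+w)^2/w$ gives Eq. (11).

## V. Derivation of Eq. (12)

**Commutator with the transferred charge.** Let $m_n(u)$ be $S^z$ of the probe $u$, in a frame where it directly follows the first $n$ sites. The magnetization to the left of the cut, including this probe, is $N_n+m_n(u)$. Since $Q_-$ raises it by $3/2$,

$$[N_n,Q]=\big(\tfrac32-m_n(u)\big)Q_- .$$

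Now write $Q=Q(s)+W_L^Q(s)-W_R^Q(s)$. Locality shows that $W_L^Q$ behaves like $Q_-(s)$ in this relation and that $W_R^Q$ commutes with $N_n(s)$.

Let $\mathcal M_\pm$ be the window average of the time-evolved operator $m_n(\pm u)$. By Eq. (S3),

$$\begin{aligned}[\mathcal N,Q]&=\big(\tfrac32-\mathcal M_+\big)Q^\flat+o(\sqrt\ell),\\ [\mathcal N,P]&=\big(-\tfrac32-\mathcal M_-\big)P^\flat+o(\sqrt\ell).\end{aligned} \tag{S6}$$

**The probe magnetization.** Let $\Theta_u$ denote conjugation by the full staircase of gates $\check R(u)$. In a standard frame,

$$m_n(u)\approx S^z_{n+1}+d_{n+1}(u),\qquad d_n(u):=\Theta_u(N_n)-N_n=u\dot N_n+O(u^2).$$

The operator $d_n$ is quasilocal. Consequently,

$$\mathcal M_\pm=\mathcal S\pm u\,\mathbb E\dot N_{n+1}(s)+O(u^2)+o(1),\qquad \mathcal S=\mathbb E\,S^z_{n+1}(s). \tag{S7}$$

The operator $\mathcal S$ is the time average of $(N_{\ell+R}-N_\ell)/R$, whose mean is $O(1/R)$. The assumption $\tau\le\sqrt t$ therefore gives

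$$\|\mathcal S\Omega_1\|=O\big((\tau+T)/R\big)=o(1).$$

We next show that $\mathcal M_\pm$ almost commutes with the modes. Let $G$ emit a probe $u''$, and let $u'$ be the rapidity of the probe being measured, with $u',u''\in\{u,-u\}$. Emission to the left of the cut places the new probe between the first $n$ sites and the measured probe. The argument for Eq. (S6) gives

$$[m_n(u')(s),G]=D_n(s)\,G^\flat_n(s)+O(1),\qquad D_n\approx m_n(u')-\Theta_{u''}\big(m_{n+1}(u')\big).$$

Inserting the expansion of $m_n$, we find

$$D_n\approx\big[m_n(u')-m_{n+1}(u')\big]-\big[d_{n+2}(u'')-d_{n+1}(u'')\big]-u'u''\ddot N_{n+2}+O(u^3).$$

The two brackets telescope in the average over $n$. The third term is the time derivative of a bounded operator. Hence $\mathbb ED_n(s)=O(u^3)+O(1/R+1/T)$, and

$$[\mathcal M_\pm,G]=O(u^3\sqrt\ell)+o(\sqrt\ell). \tag{S8}$$

Taking adjoints gives the same estimate for $G^\dagger$.

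Combine Eqs. (S5), (S6), and (S8). They give $\nu=O(u^3\ell)+o(\ell)$ and

$$\mu_Q+\mu_P=\tfrac32\langle\mathcal K_Q-\mathcal K_P\rangle-\langle\mathcal M_+\mathcal K_Q+\mathcal M_-\mathcal K_P\rangle+O(u^3\ell)+o(\ell), \tag{S9}$$

with expectations in $\Omega_1$.

**The mean current.** Write $X=X_Q$. By definition, $\mathcal K_Q=X_--\int_0^t\mathcal J(s)\,ds$, where Eq. (S2) gives

$$\mathcal J=-i[H,X_-]-\partial_LX=i[H,X-X_-]-\partial_RX .$$

In a standard frame, the second expression acts trivially to the left of site $\ell$. Take the normalized partial trace over those sites in the first expression. This shows that $\mathcal J$ is a multiple of the identity plus an operator that is quasilocal at the cut.

To expand $\mathcal J$, conjugate the $j$th term of Eq. (S1) by $\cdots\check R_{j+1}\check R_j$. The result is

$$\rho(0)+u\rho'(0)+iu[h_j+h_{j+1},\rho(0)]+O(u^2).$$

Here $\rho(0)=h_j+(\sigma^z_j-\sigma^z_{j+1})/4$ and $\rho'(0)=(i/2)(|{\downarrow\uparrow}\rangle\langle{\uparrow\downarrow}|-\text{h.c.})$. Up to lattice gradients, the density of $X$ is therefore

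$$h_j-uk_j+O(u^2),\qquad k_j=i[h_j,h_{j+1}].$$

The current of $h_j$ is $k_j$, and the current of $k_j$ is the operator $J_j$ of Sec. VI. Lattice gradients contribute only time derivatives to the current. Thus $\mathcal J=k_\ell-uJ_{\ell+1}+O(u^2)$, up to a constant and the time derivative of a bounded operator.

We fix the constant using the stationary state with all spins up. In this state, Eq. (S1) has eigenvalue $\sum_j|c(u-u_j)|^2$. Since $|c(u)|^2=1-u^2+O(u^4)$,

$$\langle\mathcal J\rangle=-\langle\partial_LX\rangle=\partial_u|c(u)|^2=-2u+O(u^3).$$

In the same state, $\langle k\rangle=0$ and $\langle J\rangle=1/2$. It follows that

$$\mathcal J=k_\ell-u\big(J_{\ell+1}+\tfrac32\big)+(\text{time derivative})+O(u^2).$$

For $P$, we flip the spins and reverse $u$. The operators $h$, $k$, and $J$ are invariant under the flip.

These expansions give $\mathcal K_Q-\mathcal K_P=O(u\ell)+O(1)$. Since $\langle k\rangle=0$ in the initial state, they also give

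$$\langle\mathcal K_Q-\mathcal K_P\rangle=2u\int_0^t\big(\langle J\rangle_s+\tfrac32\big)ds+O(u^2\ell)+O(1).$$

By Eq. (S7), the second expectation in Eq. (S9) is

$$\langle\mathcal S(\mathcal K_Q+\mathcal K_P)\rangle+u\big\langle\mathbb E\dot N_{n+1}(s)\,(\mathcal K_Q-\mathcal K_P)\big\rangle+O(u^2\ell)+o(\ell).$$

Its first term is $o(\ell)$, and its second is $O(u^2\ell)+O(1)$. This proves Eq. (12).

## VI. Derivation of Eq. (13)

Define

$$\begin{aligned}A_j&=[h_{j-1},[h_j,h_{j+1}]],\\ Y_j&=-\tfrac58(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+\tfrac12\sigma^z_j\sigma^z_{j+1}=\tfrac54\big(h_j-\tfrac34\big)+\tfrac3{16}\sigma^z_j\sigma^z_{j+1}.\end{aligned}$$

The Pauli algebra gives

$$\begin{aligned}[h_j,[h_j,h_{j+1}]]&=Y_{j+1}-\tfrac12\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2},\\ [h_{j+1},[h_{j+1},h_j]]&=Y_j-\tfrac12\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}.\end{aligned}$$

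Together with the Jacobi identity, these imply

$$i[H,k_j]=J_j-J_{j+1},\qquad J_j=Y_j-A_j .$$

The boost operator $\sum_jjh_j$ generates the local conserved charges of the XXZ chain by repeated commutation [19]. Applied to $\sum_jk_j$, it gives the conserved charge with density

$$I_j=A_j+Y_j-\tfrac14\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}.$$

All these densities are invariant under the spin flip, so their expectations do not depend on $j$. In the alternating state, $\langle h\rangle=1/2$, $\langle A\rangle=0$, $\langle Y\rangle=-1/2$, and $\langle\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}\rangle=1$. Hence $\langle h\rangle_s=1/2$ and $\langle I\rangle_s=-3/4$ at all times. Substitution in

$$J_j=2Y_j-\tfrac14\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+2}-I_j$$

gives Eq. (13).

## VII. Derivation of Eq. (14)

On the chain without probes, $Q^\dagger Q=\sum_{x,y}z_{xy}$, where $z_{xx}=|c|^2q_x^\dagger q_x$ and

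$$z_{xy}=z_{yx}^\dagger=(-1)^{x+y}|c|^2\,q_y^\dagger\check R_y\cdots\check R_{x+1}q_x\qquad(x<y).$$

Each term is supported between $x$ and $y$. Put $\bar z_{xy}=\int gz_{xy}\,du$. We will show that

$$\|\bar z_{xy}\Omega_0\|\le C(1+|x-y|)^{-3}. \tag{S10}$$

For $x<y$, we may drop the bounded, $u$-independent factor $q_y^\dagger$. The squared norm is then a double integral over $u,u'$ of overlaps generated by the map

$$\mathcal T(\varrho)=\mathrm{Tr}_{12}\big[\check R_2(u)\check R_1(u)\,(\varrho\otimes|{\uparrow\downarrow}\rangle\langle{\uparrow\downarrow}|)\,\check R_1(u')^\dagger\check R_2(u')^\dagger\big].$$

It acts on $2\times2$ probe matrices. The overlap contains $\mathcal T^{\,r}$, with $r=\lfloor(y-x)/2\rfloor$, and smooth bounded end factors.

At $u=u'=0$, $\mathcal T$ is the rank-one projection $\varrho\mapsto\mathrm{Tr}(\varrho)|{\downarrow}\rangle\langle{\downarrow}|$. For small $u,u'$, it thus has a simple analytic eigenvalue

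$$\Lambda=1+i(u-u')\langle{\downarrow\uparrow\downarrow}|h_1+h_2|{\downarrow\uparrow\downarrow}\rangle+O(u^2+u'^2)=1+i(u-u')+O(u^2+u'^2).$$

The rest of the spectrum contributes $O(2^{-r})$. Moreover, $|\Lambda|\le1$, because $\mathcal T$ does not increase the trace norm, and $|\partial_u\Lambda|\ge1/2$ for small $u_0$.

Use $\Lambda^r=\partial_u\Lambda^{r+1}/[(r+1)\partial_u\Lambda]$ and integrate by parts six times. The double integral is $O(r^{-6})$, which proves Eq. (S10) for $x<y$. The case $x>y$ is its mirror image with $u\to-u$.

Operators with disjoint supports are uncorrelated in $\Omega_0$. There are $O(\ell(1+r+r'))$ overlapping pairs of intervals with lengths $r$ and $r'$. Therefore

$$\mathrm{Var}_{\Omega_0}\Big(\int g\,Q^\dagger Q\,du\Big)\le C\ell\sum_{r,r'\ge0}\frac{1+r+r'}{(1+r)^3(1+r')^3}=O(\ell).$$

On the chain without probes, $\mathcal N$ is centered and independent of $u$. The Cauchy–Schwarz inequality now gives Eq. (14).
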